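# A Pathwise Construction of the Rearranged Stochastic Heat Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Delarue and Hammersley on the rearranged stochastic heat equation. The first says that the equation is well posed and is the limit of a rearranged Euler scheme. The second says that its semigroup sends bounded measurable functions to Lipschitz functions, with an integrable singularity in small time. The stochastic convolution is continuously differentiable in space, and a tent function is interior to the cone of quantile functions for the Lipschitz norm. These two facts show, by a deterministic computation, that the scheme is almost surely Cauchy. The smoothing estimate is proved on the scheme itself, by one change of measure.

## 1 Introduction

***A common noise with a smoothing effect.*** In a mean-field model with common noise, the state is a random probability measure. It is natural to look for a noise that regularises functions of this measure, as Brownian motion regularises functions on $\mathbb R^d$. Delarue and Hammersley [7] constructed one on the Wasserstein space $\mathcal P_2(\mathbb R)$. This space is isometric to the cone $U$ of symmetric non-increasing square-integrable functions on the circle. Their process solves the *rearranged stochastic heat equation*
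$$dX_t=\Delta X_t\,dt+dW_t+d\eta_t,\qquad X_t\in U. \tag{1.1}$$
The $m$-th Fourier mode of the noise $W$ has intensity $m^{-\lambda}$, with $\lambda>1/2$, and $\eta$ is a reflection term.

### 1.1 Earlier work on the rearranged equation

***Well-posedness.*** The construction in [7] alternates steps of the stochastic heat equation with rearrangements, in the spirit of Brenier [4]. It proceeds through moment estimates, tightness in $H^{-1}$, identification of the weak limits, recovery of their continuity in $L^2$, and a Yamada–Watanabe argument.

***Smoothing.*** The Lipschitz estimate in [7] adapts the Bismut–Elworthy–Li method. The flow is differentiated almost everywhere along finite-dimensional subspaces and evaluated at a moving initial condition. The reflection term must then be corrected, and shown to retain its monotonicity and orthogonality properties. The later works [8, 9, 10] build on these two theorems, and we know of no other proof of them.

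### 1.2 Our contribution

***An interior point of the cone.*** The cone $U$ has empty interior in $L^2$. However, the tent function $\psi(\theta)=-|\theta|$ stays in $U$ under every symmetric $1$-Lipschitz perturbation. When $\lambda>1/2$, the stochastic convolution is continuous in time for the Lipschitz norm. Following three quadratic quantities along the scheme then gives, in turn, a bound on the reflection, the convergence of the scheme, and the orthogonality of $X$ and $d\eta$.

***Coupling before the limit.*** The scheme is an explicit function of the noise. We make two copies of it meet at a prescribed time by adding a drift to the noise of one copy. The cost of this drift has a deterministic bound that does not depend on the step size. The reflection term plays no part in this argument.

***Description of the results.*** Theorem 4.5 contains [7, Theorem 4.15], for all $\lambda>1/2$. It requires only a second moment of the initial condition, and it improves convergence in law in $H^{-1}$ to almost sure convergence in $L^2$.

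Theorem 5.2 gives the rate $t^{-(1+\lambda)/2}$ of [7, Theorem 5.9] on every bounded time interval, with an explicit bound valid for all $t>0$. The bound includes a term of order $t^{-1/2}$ coming from the spatial mean. This term is absent from the statement in [7], but Remark 5.3 shows that it is necessary as $t\to\infty$.

***Comparison with the literature.*** Bounding a reflection term by means of an interior point, and deducing a Cauchy estimate, is Tanaka's method [15]. Răşcanu [13] developed it in Hilbert spaces, with the interior taken for a stronger norm. Subtracting the stochastic convolution to obtain a pathwise problem is used by Nualart and Pardoux [11], and the same subtraction appears in [7].

Coupling by change of measure is due to Arnaudon, Thalmaier and Wang [2]. See [12, 16, 17] for monotone and reflected equations, and Altschuler and Chewi [1] for a discrete-time form.

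From [7] we take the scheme, the notion of solution and the uniqueness argument. The linear-in-time shift and the use of Hölder's and Pinsker's inequalities in Section 5 also come from there. What we add is the observation that the interior-point and coupling methods apply directly to the rearranged scheme. No result of [7] is used. The tools we quote are the Hardy–Littlewood inequality, the maximum principle, Kolmogorov's criterion, Girsanov's theorem and Pinsker's inequality.

***Organisation of the paper.*** Section 2 collects the properties of the rearrangement. Section 3 proves that the scheme is Cauchy, and Section 4 identifies its limit. Section 5 treats the smoothing effect.

## 2 Preliminary Material

### 2.1 Some notation

The circle $\mathbb S=\mathbb R/\mathbb Z$ is parametrised by $\theta\in(-1/2,1/2]$. Let $H$ be the space of even functions in $L^2(\mathbb S)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. It has the orthonormal basis
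$$e_0=1,\qquad e_m(\theta)=\sqrt2\cos(2\pi m\theta),\quad m\ge1.$$
We write $\hat f^m=\langle f,e_m\rangle$, and $\bar f=\hat f^0$ for the mean. The Sobolev space $H^s$ consists of the even distributions with $\sum_m(m\vee1)^{2s}(\hat f^m)^2<\infty$. The duality between $H^{-2}$ and $H^2$ is also written $\langle\cdot,\cdot\rangle$.

The spatial derivative is $D$, and $\operatorname{Lip}(v)=\|Dv\|_\infty$. The heat semigroup $S_t=e^{t\Delta}$ satisfies $S_te_m=e^{-\mu_mt}e_m$, where $\mu_m=4\pi^2m^2$.

### 2.2 Key properties of the symmetric non-increasing rearrangement

Let $U\subset H$ be the convex cone of functions having a representative that is non-increasing on $(0,1/2)$. For $f\in H$, the rearrangement $f^*$ is the unique element of $U$ with the same distribution as $f$ under Lebesgue measure. Thus rearrangement preserves the norm and the mean, and its fixed points are the elements of $U$.

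The Hardy–Littlewood inequality [3] states that
$$\langle f,g\rangle\le\langle f^*,g^*\rangle,\qquad f,g\in H. \tag{2.1}$$
For indicator functions it reads $|A\cap B|\le\min(|A|,|B|)$. The layer-cake formula extends it to non-negative functions, adding constants extends it to bounded functions, and truncation gives the general case.

**Lemma 2.1.** *For $f,g\in H$ and $u\in U$,*
$$\|f^*-g^*\|\le\|f-g\|, \tag{2.2}$$
$$\langle f^*-f,u\rangle\ge0, \tag{2.3}$$
$$\|f^*-g\|^2-\|f-g\|^2=-2\langle f^*-f,g\rangle. \tag{2.4}$$
*Moreover, $U$ is closed in $H$.*

*Proof.* Inequality (2.3) is (2.1) with $g=u$. For (2.2) and (2.4), expand the squares and use (2.1) and the preservation of the norm. Finally, $U$ is the set of fixed points of the continuous map $f\mapsto f^*$. ∎

The next lemma is the basis of the construction. Let $\psi(\theta)=-|\theta|$, so that $\psi\in U$, $\|\psi\|\le1/2$ and $\|D\psi\|=1$.

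**Lemma 2.2.** *For $f\in H$ and every Lipschitz function $v\in H$,*
$$|\langle f^*-f,v\rangle|\le\operatorname{Lip}(v)\,\langle f^*-f,\psi\rangle.$$

*Proof.* Both functions $\operatorname{Lip}(v)\psi\pm v$ belong to $U$. Apply (2.3) to each. ∎

### 2.3 The heat semigroup and the cone

**Lemma 2.3.** *For every $t\ge0$, $S_tU\subset U$.*

*Proof.* Suppose first that $u\in U$ is smooth. The function $DS_tu$ solves the heat equation. It is odd and periodic, so it vanishes at $0$ and $1/2$. It is non-positive on $[0,1/2]$ at time $0$, and hence at all times by the maximum principle. Thus $S_tu\in U$.

Smooth elements are dense in $U$: average over dyadic intervals, then smooth the finitely many jumps monotonically. The result follows because $U$ is closed. ∎

## 3 Approximation Scheme and its Estimates

*Definition of the noise.* Fix $\lambda>1/2$, and set $\lambda_0=1$ and $\lambda_m=m^{-\lambda}$ for $m\ge1$. On a filtered probability space $(\Omega,\mathcal A,\mathbb F,\mathbb P)$ satisfying the usual conditions, consider the $H$-valued $\mathbb F$-Wiener process
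$$W_t=\sum_{m\ge0}\lambda_mB^m_te_m,$$
where the $B^m$ are independent standard Brownian motions. The stochastic convolution $V_t=\int_0^tS_{t-r}\,dW_r$ has the independent modes
$$\hat V^m_t=\lambda_m\int_0^te^{-\mu_m(t-r)}\,dB^m_r.$$

*Assumption on $X_0$.* The initial condition is $\mathcal F_0$-measurable, takes values in $U$, and satisfies $\mathbb E\|X_0\|^2<\infty$.

*Definition of the scheme.* For $h>0$, put $X^h_0=X_0$. For each grid time $s\in\{0,h,2h,\dots\}$, put
$$X^h_t=S_{t-s}X^h_s+V_t-S_{t-s}V_s\quad(s\le t<s+h),\qquad X^h_{s+h}=\big(X^h_{(s+h)-}\big)^*. \tag{3.1}$$
At grid times this is the scheme of [7], namely
$$X^h_{s+h}=\Big(S_hX^h_s+\int_s^{s+h}S_{s+h-r}\,dW_r\Big)^*. \tag{3.2}$$
The interpolation (3.1) also appears in [9]. We write $\tilde X^h$ for the piecewise linear interpolation of the grid values. Define
$$J^h_t=X^h_t-X^h_{t-},\qquad \eta^h_t=\sum_{0<s\le t}J^h_s,\qquad Y^h=X^h-V.$$
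Each jump has the form $f^*-f$, so Lemmas 2.1 and 2.2 apply to it. Between grid times, $Y^h$ solves the heat equation. Hence, in $H^{-2}$,
$$Y^h_t=X_0+\int_0^t\Delta Y^h_r\,dr+\eta^h_t. \tag{3.3}$$

### 3.1 Regularity of the stochastic convolution

**Lemma 3.1.** *Almost surely, $t\mapsto V_t$ is continuous with values in $C^1(\mathbb S)$. For each $T>0$, the variable $\sup_{t\le T}\operatorname{Lip}(V_t)$ has finite moments of all orders.*

*Proof.* For $m\ge1$, Itô's isometry gives
$$\mathbb E|\hat V^m_t|^2\le\frac{\lambda_m^2}{2\mu_m},\qquad \mathbb E|\hat V^m_t-\hat V^m_s|^2\le\frac{\lambda_m^2}{\mu_m}\big(1-e^{-\mu_m|t-s|}\big).$$
Also $|De_m|\le Cm$ and $|D^2e_m|\le Cm^2$. The series $G(t,\theta)=\sum_{m\ge1}\hat V^m_tDe_m(\theta)$ therefore defines a centred Gaussian field. Choose $0<\gamma<\min(1,\lambda-\frac12)$ and write $d=|t-s|+|\theta-\theta'|^2$. By independence of the modes,
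$$\mathbb E|G(t,\theta)-G(s,\theta')|^2\le C\sum_{m\ge1}m^{-2\lambda}\min(1,m^2d)\le Cd^\gamma\sum_{m\ge1}m^{2\gamma-2\lambda},$$
and the last series converges.

Since $G$ is Gaussian, the $2p$-th moment of this increment is at most $C_pd^{\gamma p}$ for every $p\ge1$. Also $G(0,\cdot)=0$. Kolmogorov's criterion [14, Theorem I.2.1] thus provides a continuous version of $G$ whose supremum norm on $[0,T]\times\mathbb S$ has all moments.

For fixed $t$, the series converges in $L^2(\Omega\times\mathbb S)$, so it is almost surely the Fourier series of $G(t,\cdot)$. By continuity of the coefficients, this holds for all $t$ simultaneously. Hence $V_t$ is the primitive of $G(t,\cdot)$ with mean $B^0_t$. ∎

We set $V=0$ on the exceptional null set. The estimates below hold for each fixed realisation of $(X_0,V)$. Given $T>0$, let
$$M=1+\sup_{t\le T}\operatorname{Lip}(V_t),\qquad L=\|X_0\|^2+(1+T)M^2,$$
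$$\rho(\delta)=\sup\big\{\operatorname{Lip}(V_t-S_rV_s):\ s,t\in[0,T],\ |t-s|\le\delta,\ 0\le r\le\delta\big\}.$$
The function $DV$ is uniformly continuous on $[0,T]\times\mathbb S$. The operator $S_r$ is convolution with a probability measure that concentrates at $0$ as $r\to0$. Therefore
$$\rho(\delta)\le2M,\qquad\lim_{\delta\searrow0}\rho(\delta)=0. \tag{3.4}$$

### 3.2 A bound on the reflection

**Lemma 3.2.** *For every $h>0$, $\ \sum_{0<t\le T}\langle J^h_t,\psi\rangle\le L$.*

*Proof.* Let $\Phi_t=\|Y^h_t-M\psi\|^2$. Between grid times,
$$\Phi_t'=-2\|DY^h_t\|^2+2M\langle DY^h_t,D\psi\rangle\le M^2/2.$$
At a grid time $t\in(0,T]$, apply (2.4) with $g=V_t+M\psi$, and then Lemma 2.2:
$$\Phi_t-\Phi_{t-}=-2\langle J^h_t,V_t+M\psi\rangle\le-2\langle J^h_t,\psi\rangle.$$
Since $\Phi_T\ge0$, we obtain
$$2\sum_{0<t\le T}\langle J^h_t,\psi\rangle\le\|X_0-M\psi\|^2+\frac{TM^2}2\le2L.\qquad∎$$

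### 3.3 The Cauchy property

**Proposition 3.3.** *For all $h,k>0$,*
$$\sup_{t\le T}\|X^h_t-X^k_t\|^2\le2L\big(\rho(h)+\rho(k)\big).$$

*Proof.* The difference $X^h-X^k$ starts from $0$. Away from the two grids it solves the heat equation, so its norm does not increase. By (2.2), its norm does not increase at a time common to both grids either.

Suppose that $t\le T$ lies on the $h$-grid only, and let $s$ be the last point of the $k$-grid before $t$. By (2.4) and (3.1), the jump of the squared norm at $t$ is
$$-2\langle J^h_t,X^k_t\rangle=-2\langle J^h_t,S_{t-s}X^k_s\rangle-2\langle J^h_t,V_t-S_{t-s}V_s\rangle.$$
The first term on the right is non-positive, by Lemma 2.3 and (2.3). The second is at most $2\rho(k)\langle J^h_t,\psi\rangle$, by Lemma 2.2.

Likewise, the jump at a time on the $k$-grid only is at most $2\rho(h)\langle J^k_t,\psi\rangle$. Sum these bounds and apply Lemma 3.2, in which every term is non-negative. ∎

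## 4 Limiting Dynamics: Characterisation and Well-posedness

### 4.1 The limit of the scheme

Call a right-continuous path $n:[0,\infty)\to H^{-2}$ *monotone* if $n_0=0$ and $t\mapsto\langle n_t,u\rangle$ is non-decreasing for every $u\in U\cap H^2$. By (2.3), each $\eta^h$ is monotone.

**Proposition 4.1.** *As $h\to0$, the pair $(X^h,\eta^h)$ converges in $H\times H^{-2}$, locally uniformly in time, to a continuous adapted process $(X,\eta)$. The process $X$ takes values in $U$, the paths of $\eta$ are monotone and, almost surely,*
$$\langle X_t,u\rangle=\langle X_0,u\rangle+\int_0^t\langle X_r,\Delta u\rangle\,dr+\langle W_t,u\rangle+\langle\eta_t,u\rangle,\qquad t\ge0,\ u\in H^2. \tag{4.1}$$

*Proof.* By Proposition 3.3 and (3.4), $X^h$ converges locally uniformly to a right-continuous adapted process $X$. Fix $t>0$. Along the steps $h=t/N$ we have $X^h_t\in U$, so $X_t\in U$. Along the steps $h=t/(N+\frac12)$ the paths $X^h$ are continuous at $t$, so $X$ is continuous at $t$.

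By (3.3), $\eta^h$ converges locally uniformly in $H^{-2}$ to
$$\eta_t=X_t-V_t-X_0-\int_0^t\Delta(X_r-V_r)\,dr.$$
This process is continuous and adapted, and monotonicity passes to the limit. Equation (4.1) follows from the identity $V_t=\int_0^t\Delta V_r\,dr+W_t$, which holds mode by mode. ∎

### 4.2 Integral with respect to the reflection process

Let $n$ be a monotone path. Since $\pm e_0\in U$, we have $\hat n^0\equiv0$. The inequality $|\sin m\alpha|\le m\sin\alpha$ on $[0,\pi]$ shows that $m^2e_1\pm e_m\in U$. Hence the total variation of $\hat n^m$ on $[0,t]$ is at most $m^2\hat n^1_t$.

For $\varepsilon>0$ and a bounded Borel path $z:(0,t]\to H$, we may therefore define
$$I^\varepsilon_t(z,n)=\sum_{m\ge1}e^{-\varepsilon\mu_m}\int_{(0,t]}\hat z^m_r\,d\hat n^m_r.$$
With $C_\varepsilon=\sum_{m\ge1}m^2e^{-\varepsilon\mu_m}$, we have
$$|I^\varepsilon_t(z,n)|\le C_\varepsilon\,\hat n^1_t\sup_{0<r\le t}\|z_r\|. \tag{4.2}$$
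For continuous paths, this series is the definition of $\int_0^te^{\varepsilon\Delta}z_r\cdot dn_r$ in [7].

**Lemma 4.2.** *Let $n$ be monotone and let $z:[0,t]\to H$ be continuous.*

1. *If $z$ takes values in $U$, then $I^\varepsilon_t(z,n)\ge0$.*
2. *Suppose that bounded Borel paths $z^h$ converge to $z$ in $H$, and monotone paths $n^h$ converge to $n$ in $H^{-2}$, both uniformly on $(0,t]$. Then $I^\varepsilon_t(z^h,n^h)\to I^\varepsilon_t(z,n)$.*

*Proof.* Let $r_i=it/N$, and let $z^{(N)}$ equal $z_{r_i}$ on $(r_i,r_{i+1}]$. Then $z^{(N)}\to z$ uniformly, and
$$I^\varepsilon_t(z^{(N)},n)=\sum_{i<N}\langle n_{r_{i+1}}-n_{r_i},S_\varepsilon z_{r_i}\rangle.$$
If $z$ takes values in $U$, each term is non-negative by Lemma 2.3. The first claim then follows from (4.2).

The same formula shows that $I^\varepsilon_t(z^{(N)},n^h)\to I^\varepsilon_t(z^{(N)},n)$ for fixed $N$. By (4.2),
$$\limsup_{h\to0}|I^\varepsilon_t(z^h,n^h)-I^\varepsilon_t(z,n)|\le2C_\varepsilon\hat n^1_t\sup_{0<r\le t}\|z_r-z^{(N)}_r\|.$$
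Letting $N\to\infty$ proves the second claim. ∎

### 4.3 Orthogonality of the reflection

**Proposition 4.3.** *The pair $(X,\eta)$ of Proposition 4.1 satisfies $\lim_{\varepsilon\searrow0}\mathbb E[I^\varepsilon_T(X,\eta)]=0$ for every $T>0$.*

*Proof.* Consider the quadratic form
$$q_\varepsilon(y)=\langle y-S_\varepsilon y,y\rangle=\sum_m(1-e^{-\varepsilon\mu_m})(\hat y^m)^2.$$
It is non-negative, and $q_\varepsilon(Y^h_t)$ does not increase between grid times.

Put $A^h_t=\frac12(X^h_t+X^h_{t-})$. Rearrangement preserves the norm, so $\langle J^h_t,A^h_t\rangle=0$. At a grid time $t\in(0,T]$, Lemma 2.2 therefore gives
$$\begin{aligned}
q_\varepsilon(Y^h_t)-q_\varepsilon(Y^h_{t-})&=2\big\langle J^h_t,(\mathrm{Id}-S_\varepsilon)(A^h_t-V_t)\big\rangle\\
&\le-2\langle J^h_t,S_\varepsilon A^h_t\rangle+2\rho(\varepsilon)\langle J^h_t,\psi\rangle.
\end{aligned}$$
Summing and using Lemma 3.2, we find
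$$2I^\varepsilon_T(A^h,\eta^h)=2\sum_{0<t\le T}\langle J^h_t,S_\varepsilon A^h_t\rangle\le q_\varepsilon(X_0)+2L\rho(\varepsilon).$$
Since $X$ is continuous, $A^h\to X$ uniformly on $(0,T]$. Lemma 4.2 yields
$$0\le2I^\varepsilon_T(X,\eta)\le q_\varepsilon(X_0)+2L\rho(\varepsilon).$$
The right-hand side tends to $0$ with $\varepsilon$ and is bounded by $\|X_0\|^2+4LM$. This bound is integrable, because $M$ has all moments and is independent of $X_0$. Dominated convergence completes the proof. ∎

### 4.4 Definition and uniqueness of solutions

The following is [7, Definition 4.13], with the initial term written explicitly in (4.1).

**Definition 4.4.** A pair $(X,\eta)$ solves (1.1) with initial condition $X_0$ if:

1. $X$ is a continuous adapted process with values in $U$;
2. $\eta$ is a continuous adapted process with values in $H^{-2}$, whose paths are almost surely monotone;
3. equation (4.1) holds almost surely;
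4. $\lim_{\varepsilon\searrow0}\mathbb E[I^\varepsilon_t(X,\eta)]=0$ for every $t\ge0$.

**Theorem 4.5.** *Let $\lambda>1/2$, and let $X_0$ be an $\mathcal F_0$-measurable $U$-valued random variable with $\mathbb E\|X_0\|^2<\infty$. On the given probability space, equation (1.1) has a solution $(X,\eta)$, which is unique up to indistinguishability. Almost surely, for every $T>0$,*
$$\lim_{h\to0}\sup_{t\le T}\|\tilde X^h_t-X_t\|=0.$$
*In particular, $(\tilde X^h,W)$ converges in law to $(X,W)$ in $\mathcal C([0,\infty),H^{-1}\times H)$.*

*Proof. First step: existence and convergence.* Propositions 4.1 and 4.3 provide a solution. Each $\tilde X^h_t$ is a convex combination of values $X^h_s$ with $|s-t|\le h$. The convergence of $\tilde X^h$ thus follows from that of $X^h$ and the continuity of $X$.

*Second step: uniqueness.* We follow the argument of [7]. Let $(X,\eta)$ and $(X',\eta')$ be two solutions, and put $Z=X-X'$ and $\zeta=\eta-\eta'$. By (4.1), each $\hat Z^m$ is continuous and of finite variation, starts from $0$, and satisfies
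$$d\hat Z^m_t=-\mu_m\hat Z^m_t\,dt+d\hat\zeta^m_t.$$
Hence $(\hat Z^m_t)^2\le2\int_0^t\hat Z^m_r\,d\hat\zeta^m_r$. Multiply by $e^{-\varepsilon\mu_m}$ and sum over $m$. Since $I^\varepsilon_t(X',\eta)$ and $I^\varepsilon_t(X,\eta')$ are non-negative by Lemma 4.2,
$$\langle S_\varepsilon Z_t,Z_t\rangle\le2I^\varepsilon_t(Z,\eta)-2I^\varepsilon_t(Z,\eta')\le2I^\varepsilon_t(X,\eta)+2I^\varepsilon_t(X',\eta').$$
Fatou's lemma and item 4 give $\mathbb E\|Z_t\|^2=0$. By continuity, $X$ and $X'$ are indistinguishable. By (4.1), so are $\eta$ and $\eta'$. ∎

### 4.5 Lipschitz regularity of the flow

Write $X^{h,x}$ and $X^x$ for the scheme and the solution started from $x\in U$. For a given path $V$, they are defined for all $x$ at once. Both steps of the scheme are non-expansive, so
$$\|X^{h,x}_t-X^{h,y}_t\|\le\|x-y\|,\qquad\|X^x_t-X^y_t\|\le\|x-y\|. \tag{4.3}$$

For $s>0$ and $h=s/N$, the path $X^{h,x}_{s+\cdot}$ is the scheme started from $X^{h,x}_s$ and driven by $(V_{s+t}-S_tV_s)_{t\ge0}$. By (4.3), the same relation holds in the limit $N\to\infty$. The new driving path is independent of $\mathcal F_s$ and has the law of $V$. Hence $P_tf(x)=\mathbb E[f(X^x_t)]$ defines a Markov semigroup on $U$.

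## 5 Smoothing Effect

In this section $\lambda\in(1/2,1)$.

### 5.1 The shifted scheme

Fix $x,y\in U$, $T>0$ and an integer $N\ge1$. Set $h=T/N$, $t_n=nh$ and
$$\xi_n=\int_{t_n}^{t_{n+1}}S_{t_{n+1}-r}\,dW_r.$$
Starting from $x_0=x$ and $y_0=y$, define for $0\le n<N$
$$z_n=\frac{x_n-y_n}{T-t_n},\qquad x_{n+1}=(S_hx_n+\xi_n)^*,\qquad y_{n+1}=(S_hy_n+\xi_n+hS_hz_n)^*.$$
By (3.2), $x_N=X^{h,x}_T$. Let
$$g_r=S_{r-t_n}z_n,\qquad r\in[t_n,t_{n+1}).$$
This process is adapted and right-continuous, and
$$\int_{t_n}^{t_{n+1}}S_{t_{n+1}-r}\,g_r\,dr=hS_hz_n.$$
Thus $(y_n)$ is the scheme (3.2), started from $y$ and driven by $\widetilde W_t=W_t+\int_0^tg_r\,dr$.

**Lemma 5.1.** *For every realisation, $x_N=y_N$ and*
$$\int_0^T\sum_{m\ge0}\lambda_m^{-2}(\hat g^m_r)^2\,dr\le K:=\frac{|\bar x-\bar y|^2}{T}+\frac{\|x-y\|^2}{(8\pi^2)^\lambda\,T^{1+\lambda}}.$$

*Proof.* The two functions rearranged at step $n$ differ by $(T-t_{n+1})S_hz_n$. For $n=N-1$ this difference vanishes, so $x_N=y_N$. For $n<N-1$, inequality (2.2) and the preservation of the mean give
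$$\|z_{n+1}\|\le\|S_hz_n\|,\qquad\bar z_{n+1}=\bar z_n.$$
In particular, $\|g_r\|\le\|z_0\|$ and $\bar g_r=\bar z_0$. The energy identity for the heat equation gives
$$8\pi^2\int_0^T\sum_{m\ge1}m^2(\hat g^m_r)^2\,dr=\sum_{n<N}\big(\|z_n\|^2-\|S_hz_n\|^2\big)\le\|z_0\|^2.$$
By Hölder's inequality in $(r,m)$,
$$\int_0^T\sum_{m\ge1}m^{2\lambda}(\hat g^m_r)^2\,dr\le\Big(\frac{\|z_0\|^2}{8\pi^2}\Big)^{\lambda}\big(T\|z_0\|^2\big)^{1-\lambda}.$$
The mode $m=0$ contributes $T\bar z_0^2$. Substituting $z_0=(x-y)/T$ gives the bound. ∎

### 5.2 Regularity

We use Girsanov's theorem in the following form [5, Chapter 10]. Let $(b^m)_{m\ge0}$ be progressively measurable processes such that $\int_0^T\sum_m(b^m_r)^2dr$ is bounded by a constant. Then
$$R=\exp\Big(-\sum_m\int_0^Tb^m_r\,dB^m_r-\frac12\int_0^T\sum_m(b^m_r)^2\,dr\Big)$$
is a probability density. Under $R\cdot\mathbb P$, the processes $B^m+\int_0^\cdot b^m_r\,dr$ are independent Brownian motions on $[0,T]$.

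Pinsker's inequality [6, Lemma 11.6.1] states that every positive probability density $R$ satisfies $(\mathbb E|1-R|)^2\le2\,\mathbb E[-\log R]$.

**Theorem 5.2.** *Let $\lambda\in(1/2,1)$ and let $f:H\to\mathbb R$ be bounded and measurable. For all $T>0$ and $x,y\in H$,*
$$\big|\mathbb E f(X^{x^*}_T)-\mathbb E f(X^{y^*}_T)\big|\le\|f\|_\infty\bigg(\frac{|\bar x-\bar y|^2}{T}+\frac{\|x-y\|^2}{(8\pi^2)^\lambda\,T^{1+\lambda}}\bigg)^{1/2}. \tag{5.1}$$
*In particular, $x\mapsto\mathbb Ef(X^{x^*}_T)$ is Lipschitz on $H$, with constant at most*
$$(1+T^\lambda)^{1/2}\,\|f\|_\infty\,T^{-(1+\lambda)/2}.$$
*This constant is integrable near $T=0$.*

*Proof.* Rearrangement preserves means and does not increase distances, so we may assume that $x,y\in U$.

*First step: the scheme.* By Lemma 5.1, Girsanov's theorem applies with $b^m=\hat g^m/\lambda_m$, and $\mathbb E[-\log R]\le K/2$. Under $R\cdot\mathbb P$, the process $\widetilde W$ has the law that $W$ has under $\mathbb P$. Since $y_N=x_N$,
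$$\mathbb Ef(X^{h,y}_T)=\mathbb E[Rf(y_N)]=\mathbb E[Rf(X^{h,x}_T)].$$
Pinsker's inequality now gives
$$\big|\mathbb Ef(X^{h,x}_T)-\mathbb Ef(X^{h,y}_T)\big|\le\|f\|_\infty\,\mathbb E|1-R|\le\|f\|_\infty\sqrt K.$$

*Second step: the limit.* If $f$ is continuous, let $N\to\infty$ and use Proposition 4.1 to obtain (5.1).

In general, let $\nu$ be the sum of the laws of $X^x_T$ and $X^y_T$. It is a finite Borel measure on a metric space. Hence $f$ is a limit in $L^1(\nu)$ of continuous functions bounded by $\|f\|_\infty$, and (5.1) extends to $f$. The stated Lipschitz constant follows from $|\bar x-\bar y|\le\|x-y\|$. ∎

Through the isometry between $U$ and $\mathcal P_2(\mathbb R)$, the semigroup therefore maps bounded measurable functions on $\mathcal P_2(\mathbb R)$ to functions that are Lipschitz for the $2$-Wasserstein distance.

**Remark 5.3.** The constant in [7, Theorem 5.9] is written $c_\lambda T^{-(1+\lambda)/2}$ for all $T>0$, with the factor $\|f\|_\infty$ left implicit. Estimate (5.1) gives this with $c_\lambda=\sqrt2$ for $T\le1$, and for all $T>0$ when $\bar x=\bar y$.

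For unequal means, that rate cannot hold as $T\to\infty$. Indeed, (4.1) with $u=e_0$ gives $\bar X^x_T=\bar x+B^0_T$. Take $f(z)=\operatorname{sign}(\bar z)$. Then
$$P_Tf(ce_0)=\mathbb P(|B^0_T|<c),\qquad c\ge0,$$
and the slope at $c=0$ is $\sqrt{2/(\pi T)}$. The first term in (5.1) is therefore necessary and has the correct order.
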